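\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thr}{{\sc Theorem}}[section]
\newtheorem{lem}[thr]{{\sc Lemma}}
\newtheorem{cor}[thr]{{\sc Corollary}}
\newtheorem{prop}[thr]{{\sc Proposition}}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[The generic dual via local coefficients]{The generic dual of $p$-adic groups via local coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22E50}
\keywords{generic representations, local coefficients, standard modules}

\begin{abstract}
We give a short proof of the theorem of Jantzen and Liu which classifies the generic representations of quasi-split classical, similitude and general spin groups. The square-integrable representations and the irreducible standard modules are both read off from one telescoping formula for the order of a local coefficient. The standard module conjecture is not assumed; for these groups it is obtained along the way.
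\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $F$ of $\mathbb Q_p$, and let $G_n$ denote the $F$-points of one of the quasi-split groups
\begin{gather*}
SO_{2n+1},\ Sp_{2n},\ SO_{2n},\ SO^*_{2n+2},\ U_{2n+1},\ U_{2n},\\
GSp_{2n},\ GSO_{2n},\ GSO^*_{2n+2},\ GU_{2n+1},\ GU_{2n},\
GSpin_{2n+1},\ GSpin_{2n},\ GSpin^*_{2n+2},
\end{gather*}
the non-split ones being attached to a quadratic extension $E/F$. In \cite{JL24}, Jantzen and Liu determined the generic dual of all these groups. This extended \cite{Jac77} for $GL_n$, \cite{Mui98a,Mui98b} for $SO_{2n+1}$ and $Sp_{2n}$, and \cite{JL14} for $SO_{2n}$. Their proof builds the square-integrable representations from generalized Steinberg representations by Jacquet module calculations. It depends on a $\mu^*$ structure for each family, on $R$-groups, and on the standard module conjecture.

The purpose of this paper is to prove the classification without any of these. Apart from the root data, we use

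\begin{itemize}
\item Zelevinsky's theory of segments and Rodier's theorem,
\item the Langlands classification, the Casselman criterion, and Harish-Chandra's general results on tempered representations and the $\mu$-function,
\item Shahidi's product formula for local coefficients, and his description of them in the supercuspidal case.
\end{itemize}

Some notation is needed for the statements. Let $H_k=GL_k(E)$ for the unitary and general unitary groups, and $H_k=GL_k(F)$ otherwise. Let $\nu=|\det|$ on $H_k$, with the normalized absolute value of $E$ or $F$. For general spin groups, let $\omega$ be the character by which the central $GL_1$ acts on the representation of $G_n$ at hand, and define $\beta$ by $|\omega|=\nu^{2\beta}$. For the other groups put $\omega=1$ and $\beta=0$. For a representation $\rho$ of $H_k$ set $\rho^*=\omega\check\rho$, where $\check\rho$ is the contragredient (Galois conjugated if $H_k=GL_k(E)$). The letters $\tau,\xi$ always denote irreducible unitary supercuspidal representations of groups $H_k$. Segments are written
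\[
[x,y]_\tau=\{\nu^{\beta+x}\tau,\nu^{\beta+x+1}\tau,\dots,\nu^{\beta+y}\tau\}.
\]
A segment $\Sigma$ defines an essentially square-integrable representation $\delta(\Sigma)$, and $\delta(\Sigma)^*=\delta(\Sigma^*)$. For representations of $G_n$, the words \emph{square-integrable} and \emph{tempered} always mean essentially so. \emph{Generic} means irreducible and generic for an arbitrary but fixed Whittaker datum.

Let $\sigma_0$ be a generic supercuspidal representation of some $G_{n_0}$. Call $\tau$ \emph{self-dual} if $(\nu^\beta\tau)^*\cong\nu^\beta\tau$. For such $\tau$ there is at most one $\alpha\ge0$ for which $\nu^{\beta+\alpha}\tau\rtimes\sigma_0$ is reducible, and it lies in $\{0,\frac12,1\}$ (see \S\ref{background}). Denote it by $\alpha(\tau)$. If there is none, which is the case (CN) of \cite{JL24}, put $\alpha(\tau)=0$. A family of non-empty segments $\Delta_i=[-a_i,b_i]_{\tau_i}$, $1\le i\le k$, is \emph{admissible} if each $\tau_i$ is self-dual and

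\begin{itemize}
\item $a_i\in-\alpha(\tau_i)+\Z_{\ge0}$, with $a_i\ne0$ if $\alpha(\tau_i)=1$;
\item $a_i<b_i$, and $b_i<a_j$ whenever $i<j$ and $\tau_i\cong\tau_j$.
\end{itemize}

The next two statements are Proposition 1.1 and Theorem 1.2 of \cite{JL24}. (The shift by $\beta$ is applied to the endpoints of $\Delta_i$, as in condition (G6) there.)

\begin{prop}\label{mainprop}
\
\begin{enumerate}
\item If $\Delta_1,\dots,\Delta_k$ is admissible, the generic constituent $\sigma$ of
\begin{equation}\label{ds}
\delta(\Delta_1)\times\dots\times\delta(\Delta_k)\rtimes\sigma_0
\end{equation}
is square-integrable, and is a subrepresentation. Every generic square-integrable representation arises in this way, and it determines the $\Delta_i$ up to order.
\item If $\sigma$ is generic and square-integrable and $\Psi_1,\dots,\Psi_l$ are segments of the form $[-z,z]_\tau$, the generic constituent $T$ of
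\begin{equation}\label{temp}
\delta(\Psi_1)\times\dots\times\delta(\Psi_l)\rtimes\sigma
\end{equation}
is tempered. Every generic tempered representation arises in this way, from data unique up to Weyl conjugation.
\end{enumerate}
\end{prop}

Put $e([x,y]_\xi)=(x+y)/2$. A \emph{standard module} is a representation
\begin{equation}\label{std}
\delta(\Sigma_1)\times\dots\times\delta(\Sigma_f)\rtimes T,\qquad e(\Sigma_1)\ge\dots\ge e(\Sigma_f)>0,
\end{equation}
with $T$ irreducible and tempered.

\begin{thr}\label{main}
The generic representations of $G_n$ are the irreducible standard modules \eqref{std} with $T$ generic. Write $T$ and $\sigma$ as in Proposition \ref{mainprop}, and let $\Sigma=[x,y]_\xi$ with $e(\Sigma)>0$.
\begin{enumerate}
\item The module \eqref{std} is irreducible if and only if
\begin{itemize}
\item[(G1)] $\delta(\Sigma_i)\times\delta(\Sigma_j)$ and $\delta(\Sigma_i)\times\delta(\Sigma_j^*)$ are irreducible for all $i\ne j$, and
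\item[(G2)] $\delta(\Sigma_i)\rtimes T$ is irreducible for all $i$.
\end{itemize}
\item $\delta(\Sigma)\rtimes T$ is irreducible if and only if
\begin{itemize}
\item[(G3)] $\delta(\Sigma)\times\delta(\Psi_j)$ and $\delta(\Sigma^*)\times\delta(\Psi_j)$ are irreducible for all $j$, and
\item[(G4)] $\delta(\Sigma)\rtimes\sigma$ is irreducible.
\end{itemize}
\item $\delta(\Sigma)\rtimes\sigma$ is irreducible if and only if
\begin{itemize}
\item[(G5)] $\delta(\Sigma)\times\delta(\Delta_i)$ and $\delta(\Sigma^*)\times\delta(\Delta_i)$ are irreducible for all $i$, and
\item[(G6)] either {\rm(a)} $\delta(\Sigma)\rtimes\sigma_0$ is irreducible, or {\rm(b)} $x=\alpha(\xi)=1$ and some $\Delta_i$ equals $[1,b_i]_\xi$ with $b_i\ge y$.
\end{itemize}
\item $\delta(\Sigma)\rtimes\sigma_0$ is irreducible if and only if
\begin{itemize}
\item[(G7)] $\xi$ is not self-dual, or
\item[(G8)] $\xi$ is self-dual and $\pm\alpha(\xi)\notin\{x,x+1,\dots,y\}$.
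\end{itemize}
\end{enumerate}
\end{thr}

The proof attaches to a representation $\pi$ a function $m_\pi$ which counts multiplicities in its supercuspidal support. The order of the local coefficient of $\delta([x,y]_\xi)\rtimes\pi$ telescopes to a difference of two values of $m_\pi$, plus an explicit correction (Proposition \ref{formula}). For $x+y=0$, Harish-Chandra's bounds on this order show that $m_\pi$ is a ``staircase'' when $\pi$ is square-integrable. For $x+y>0$, the same formula gives the converse for generic $\pi$, and then all of (G1)--(G8).

The closest earlier work is that of Mui\'c \cite{Mui98a,Mui01}, who characterized generic square-integrable representations of classical groups by their $\gamma$-factors and deduced the standard module conjecture for them; see also \cite{ILM17}. Testing standard modules by local coefficients is due to Casselman and Shahidi \cite{CS98}, and is used for classical groups in \cite{LMT04}. The function $m_\pi$ is a form of M{\oe}glin's extended cuspidal support \cite{Moe14}, and its jumps correspond to the Jordan blocks of \cite{MT02}, where the $\mu$-function is used to compute them. For general quasi-split groups, the standard module conjecture is proved in \cite{HM07,HO13} by means of residual points, and the embedding in Proposition \ref{mainprop} is a case of the generalized injectivity conjecture \cite{Han10,Dij22,Sol23}. We use neither theorem. Our contribution is the reduction of the whole classification to Proposition \ref{formula}, together with a direct proof of the embedding. Shorter borrowed arguments are credited where they occur. We do not revisit the applications to functoriality in \cite{JL24}.

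The paper is arranged as follows. Notation and standard facts are in \S\ref{prelim}, and the local coefficients are computed in \S\ref{lc}. In \S\ref{gen} we treat square-integrable, tempered, and arbitrary generic representations, in that order.

\section{Notation and preliminaries}\label{prelim}

\subsection{Groups}
We use the following consequences of the root data, for which see \cite[\S\S2--3]{JL24}. Standard Levi subgroups have the form $H_{n_1}\times\dots\times H_{n_r}\times G_{n_0}$. The Weyl group acts on inducing data by permutations and sign changes. A sign change sends $\rho\otimes\pi$ to $\rho^*\otimes\pi'$. Here $\pi'$ is obtained from $\pi$ by twisting by a character of the similitude factor (for $GSp$, $GSO$, $GU$) and by applying a power of the outer automorphism $c$ (in the even orthogonal and even spin cases). These two operations commute with $\theta\rtimes-$, so they do not change $\omega$ or the numbers $\alpha(\tau)$.

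For split groups of type $D$ we keep the conventions of \cite{JL14,JL24}. A representation of $G_0$ carries a label which selects one of two $c$-conjugate parabolic subgroups, and $c$ switches the label. Characters of the torus $G_1$ are regarded as induced from $H_1\times G_0$; they are tempered when they are of the form \eqref{temp}, and are never called supercuspidal or square-integrable.

For general spin groups, twisting by a positive character adds one and the same real number to $\beta$ and to all exponents on the factors $H_{n_i}$. The statements of the introduction are invariant under such twists. \emph{From now on we therefore take $\beta=0$.}

Every irreducible $\pi$ has an embedding
\begin{equation}\label{cusp}
\pi\hookrightarrow\rho_1\times\dots\times\rho_r\rtimes\sigma_0
\end{equation}
with all factors irreducible supercuspidal. The datum $(\rho_1,\dots,\rho_r;\sigma_0)$, up to permutations and sign changes, is the \emph{support} of $\pi$. Conjugate data induce representations with the same constituents. Put $e(\nu^t\tau)=t$ for real $t$.

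A \emph{line} is a set $\{\nu^j\rho: j\in\Z\}$ with $\rho$ supercuspidal. The \emph{good} lines are those through $\nu^{\alpha(\tau)}\tau$ with $\tau$ self-dual. Given two segments on the same line, $[u,v]_\tau$ \emph{precedes} $[x,y]_\tau$ if $u\le x-1\le v<y$. Two segments are \emph{linked} if one precedes the other. By \cite[\S9]{Zel80}, the $\delta(\Sigma)$ are generic; a product of them is irreducible if and only if no two segments are linked, in which case the factors commute; and $\delta([x,y]_\tau)\hookrightarrow\delta([z+1,y]_\tau)\times\delta([x,z]_\tau)$.

\subsection{Whittaker models}
By Rodier's theorem \cite{Rod73,CS80}, a representation induced from an irreducible $\vartheta$ has exactly one generic constituent if $\vartheta$ is generic, and none otherwise. So a generic representation is determined by its support. We say $\pi$ has \emph{generic support} if $\sigma_0$ in \eqref{cusp} is generic, and then write $\pi_g$ for the generic representation with the same support. The following device appears in \cite{Jan97,Mui98b,JL24}.

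\begin{lem}\label{replace}
Suppose a generic $\pi$ embeds in a representation induced from $\Lambda_1\otimes\dots\otimes\Lambda_r$, with each $\Lambda_i$ of finite length. Then this remains true when any given $\Lambda_i$ is replaced by a suitable generic constituent of it.
\end{lem}

\begin{proof}
A composition series of $\Lambda_i$ filters the induced representation, and $\pi$ embeds in one of the graded pieces. The corresponding constituent is generic by Rodier's theorem.
\end{proof}

\subsection{Tempered representations and standard modules}\label{classical}
We need three facts, none of which involves genericity.

\begin{itemize}
\item (Casselman; \cite[Proposition III.1.1]{Wal03}.) If $\pi$ in \eqref{cusp} is square-integrable and $\rho_i$ lives on $H_{n_i}$, then $\sum_{i\le j}n_ie(\rho_i)>0$ for $1\le j\le r$.
\item (Harish-Chandra; \cite[Proposition III.4.1]{Wal03}.) For $\sigma$ square-integrable, \eqref{temp} is a direct sum of tempered representations. Every irreducible tempered representation occurs in such a sum, with data unique up to conjugation.
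\item (Langlands; \cite[XI.2, especially Lemma 2.13]{BW00}.) Every irreducible $\pi$ is the unique irreducible quotient of a standard module, unique up to isomorphism. Let $\lambda(\pi)$ be the exponent of this module. Then $\pi$ occurs in it once, and every other constituent $\pi'$ has $\lambda(\pi')<\lambda(\pi)$ in the usual partial order.
\end{itemize}

\section{Local coefficients}\label{lc}

\subsection{Background}\label{background}
Let $P=MN$ be a standard parabolic subgroup and $\vartheta$ an irreducible representation of $M$, varying in its family of unramified twists. Let $J_{\bar P|P}$ be the standard intertwining operator. Up to a constant, the $\mu$-function is defined by $J_{P|\bar P}J_{\bar P|P}=\mu^{-1}$. If $\vartheta$ is generic, the source and target of $J_{\bar P|P}$ carry entire, nowhere vanishing families of Whittaker functionals $W$ and $W'$, and the local coefficient $C$ is defined by $W=C\cdot W'\circ J_{\bar P|P}$. We recall its properties; the first three are collected in \cite[\S\S1.1--1.4]{HM07}.

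\begin{enumerate}
\item[(L1)] If $\vartheta$ embeds in a representation induced from a supercuspidal representation of a Levi subgroup $M_1$, then $C$ is the product of the rank-one local coefficients of the latter, over the reduced roots of the split center of $M_1$ in $N$ \cite[Proposition 3.2.1]{Sha81}.

\item[(L2)] The same product formula holds for $\mu$, which therefore depends only on the support of $\vartheta$ \cite[\S IV.3]{Wal03}. For generic $\vartheta$, it is a constant times the product of the local coefficients of $J_{\bar P|P}$ and $J_{P|\bar P}$.

\item[(L3)] On a standard module, $J_{\bar P|P}$ is holomorphic and its image is the Langlands quotient. So for generic data $1/C$ is holomorphic there, and is nonzero exactly when the Langlands quotient is generic.

\item[(L4)] Let $P$ be maximal and $\vartheta$ generic, unitary and supercuspidal. Twist the first factor by $\nu^s$, $s\in\mathbb R$. By \cite[Theorem 3.5, Proposition 7.3, Corollary 7.6, Theorem 8.1]{Sha90}, there are two possibilities. In the first, $C$ has no zero or pole and there is no reducibility for $s\ne0$. In the second, $C$ has just a simple zero at $0$ and a simple pole at a point $s_0>0$ where the argument of one of its $\gamma$-factors equals $1$. The reducibility points are then $\pm s_0$, and at $s_0$ the generic constituent is a subrepresentation. In either case, reducibility requires that $\vartheta$ be fixed by a nontrivial element of the Weyl group of $M$.
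\end{enumerate}

The arguments of the $\gamma$-factors in (L4) are the pairings of $\nu^s$ with the absolute coroots belonging to $N$. For our groups these equal $s$ or $2s$, so $s_0\in\{\frac12,1\}$. This justifies the definition of $\alpha(\tau)$.

For generic $\theta,\theta',\pi$, let $d(\theta,\theta')$ and $d(\theta,\pi)$ be the orders of the pole at $s=0$ of the local coefficients of $\nu^s\theta\times\theta'$ and $\nu^s\theta\rtimes\pi$, a zero being counted negatively. We abbreviate $\delta(\Sigma)$ to $\Sigma$ inside $d$. Write $[\mathcal P]$ for $1$ or $0$ according as a statement $\mathcal P$ is true or false. For supercuspidal representations, (L4) says
\begin{align}
d(\rho,\rho')&=[\nu^{-1}\rho\cong\rho']-[\rho\cong\rho'],\label{r1}\\
d(\nu^t\tau,\sigma_0)&=\begin{cases}[t=\alpha(\tau)]-[t=0]&\text{if $\tau$ is self-dual,}\\ 0&\text{otherwise.}\end{cases}\label{r2}
\end{align}

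We also need a classical bound, whose proof we recall.

\begin{lem}[Harish-Chandra]\label{HC}
Let $P$ be maximal, $\vartheta$ unitary and square-integrable, and $\vartheta_s$ its twist by $\nu^s$. Then $\mu(\vartheta_s)$ is holomorphic at $s=0$, and vanishes there to order at most $2$.
\end{lem}

\begin{proof}
Holomorphy is \cite[Lemme V.2.1]{Wal03}. By symmetry it remains to see that $J_{\bar P|P}$ has at most a simple pole. By its construction \cite[\S IV.1]{Wal03}, this operator corresponds under Frobenius reciprocity to the projection of the Jacquet module $r_{\bar P}i_P(\vartheta_s)$ onto the subrepresentation $\vartheta_s$ coming from the open cell. For $a$ in the split center of $M$, the projection is
\[
\prod_j\frac{a-\chi_{j,s}(a)}{\chi_s(a)-\chi_{j,s}(a)},
\]
where $\chi_s$ is the central character of $\vartheta_s$ and the $\chi_{j,s}$ are those of the remaining pieces given by the geometric lemma. At most one of these pieces is a Weyl conjugate of $\vartheta_s$. For all the others, $\chi_{j,0}$ is non-unitary by the Casselman criterion. For suitable $a$, the denominator thus has at most a simple zero at $s=0$.
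\end{proof}

\subsection{The order formula}
For $\pi$ as in \eqref{cusp} with generic support, define a function on supercuspidal representations of the groups $H_k$ by
\begin{equation}\label{mdef}
m_\pi=\sum_{i=1}^r(\one_{\rho_i}+\one_{\rho_i^*})+\sum_{\alpha(\tau)=1}\one_\tau ,
\end{equation}
where $\one$ denotes an indicator function. It depends only on the support of $\pi$, satisfies $m_\pi(\rho^*)=m_\pi(\rho)$, and is finitely supported on each line. For $\Sigma=[x,y]_\xi$ and any function $h$, put
\[
\partial_\Sigma h=\sum_{\rho\in\Sigma}\big(h(\nu^{-1}\rho)-h(\rho)\big)=h(\nu^{x-1}\xi)-h(\nu^y\xi).
\]

\begin{lem}\label{GL}
For segments $\Sigma,\Gamma$ we have $d(\Sigma,\Gamma)=\partial_\Sigma\one_\Gamma$. If $e(\Sigma)>e(\Gamma)$, this is $1$ when they are linked and $0$ otherwise.
\end{lem}

\begin{proof}
The formula follows from (L1) and \eqref{r1}. For the rest we may assume that $\Sigma=[x,y]_\xi$ and $\Gamma=[u,v]_\xi$ lie on one line. If $y\le v$, then $u\le x-1$, so $\Sigma\subset\Gamma$ and the value is $1-1=0$. If $y>v$, the value is $[u\le x-1\le v]$, and this is the condition for linkage.
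\end{proof}

\begin{prop}\label{formula}
Let $\pi$ be generic and $\Sigma=[x,y]_\xi$ with $x+y\ge0$. Let $g(\Sigma)=1$ if $\Sigma$ lies on a good line and $x\le\frac12$, and $g(\Sigma)=0$ otherwise. Then
\begin{equation}\label{key}
d(\Sigma,\pi)=m_\pi(\nu^{x-1}\xi)-m_\pi(\nu^y\xi)+g(\Sigma)-[\Sigma=\Sigma^*].
\end{equation}
\end{prop}

\begin{proof}
By (L1) and \eqref{cusp},
\[
d(\Sigma,\pi)=\sum_{\rho\in\Sigma}\sum_i\big(d(\rho,\rho_i)+d(\rho,\rho_i^*)\big)+\sum_{\rho\in\Sigma}d(\rho,\sigma_0)+\sum_{t<u}d(\nu^t\xi,\nu^{-u}\xi^*),
\]
where $t,u$ run over $\{x,\dots,y\}$. By \eqref{r1} and \eqref{r2}, the first sum, together with the second when $\alpha(\xi)=1$, is $\partial_\Sigma m_\pi$. Call what remains $R$.

Unless $\xi$ is self-dual and $2x\in\Z$, both $R$ and the last two terms of \eqref{key} vanish. So assume these two conditions. Then $R=N_1-N_0$, where $N_j$ counts the pairs $t<u$ with $t+u=j$, except that for $\alpha(\xi)=\frac12$ the second sum adds the pairs with $t=u$. Such a pair is determined by $t\in x+\Z_{\ge0}$, subject to $t<j/2$ (to $t\le j/2$ if $\alpha(\xi)=\frac12$) and to $j-t\le y$. As $x+y$ is a non-negative integer, the last condition fails only for $j=1$ and $t=x=-y$. Hence $R+[\Sigma=\Sigma^*]$ is the number of $t\in x+\Z_{\ge0}$ with $0\le t<\frac12$ (with $0<t\le\frac12$ if $\alpha(\xi)=\frac12$). This number is $g(\Sigma)$.
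\end{proof}

\begin{lem}\label{quotient}
Let $T$ be generic in \eqref{std}. Then $d(\Sigma_i,T)\ge0$ for all $i$. The Langlands quotient is generic if and only if {\rm(G1)} holds and $d(\Sigma_i,T)=0$ for all $i$.
\end{lem}

\begin{proof}
The inequality is (L3) for $\delta(\Sigma_i)\rtimes T$. The Levi subgroup in the Langlands data of \eqref{std} is obtained by merging the blocks with equal $e(\Sigma_i)$. Twist each $\delta(\Sigma_i)$ by $\nu^{se(\Sigma_i)}$ and group the roots in (L1) by blocks. The order of the pole of $C$ at $s=0$ is then
\[
\sum_{e(\Sigma_i)>e(\Sigma_j)}d(\Sigma_i,\Sigma_j)+\sum_{i<j}d(\Sigma_i,\Sigma_j^*)+\sum_id(\Sigma_i,T).
\]
All terms are non-negative, and segments with equal $e$ are never linked. Now apply (L3) and Lemma \ref{GL}.
\end{proof}

\section{Generic representations}\label{gen}

\subsection{Square-integrable generic representations}
For $t\ge0$, the \emph{jump} of $m_\pi$ at $\nu^t\tau$ is $m_\pi(\nu^t\tau)-m_\pi(\nu^{t+1}\tau)$. We call $m_\pi$ a \emph{staircase} if it vanishes off the good lines and all its jumps are $0$ or $1$. Equivalently,
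\begin{equation}\label{stair}
m_\pi=\sum_{\tau\text{ self-dual}}\ \sum_{z\in J_\tau}\one_{[-z,z]_\tau}
\end{equation}
for finite sets $J_\tau$ of non-negative elements of $\alpha(\tau)+\Z$.

\begin{lem}\label{necessary}
If $\sigma$ is square-integrable with generic support, then $m_\sigma$ is a staircase.
\end{lem}

\begin{proof}
This is clear if $\sigma$ is supercuspidal, so assume it is not. Let $L$ be a line.

Suppose $L=L^*$. Its points of non-negative exponent are of the form $\nu^z\tau$ with $\tau$ self-dual and $2z\in\Z_{\ge0}$. Put $\Sigma=[-z,z]_\tau=\Sigma^*$. By (L2), the $\mu$-function of $\nu^s\delta(\Sigma)\otimes\sigma$ vanishes at $s=0$ to order $-2d(\Sigma,\sigma_g)$. Hence Lemma \ref{HC} and \eqref{key} give
\[
m_\sigma(\nu^z\tau)-m_\sigma(\nu^{z+1}\tau)+[L\text{ is not good}]\in\{0,1\}.
\]
If $L$ is good, this is the claim. If not, $m_\sigma(\nu^z\tau)$ is non-negative, non-decreasing in $z$ and eventually zero, so $m_\sigma$ vanishes on $L$.

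Suppose $L\ne L^*$. Here we use an argument of Tadi\'c, also used in \cite[\S4.3]{JL24}. Assume that some factor of an embedding \eqref{cusp} of $\sigma$ lies in $L\cup L^*$. Factors on different lines commute, and $\rho\rtimes\sigma_0$ is irreducible for $\rho\in L\cup L^*$ by (L4). So we may move the last factor lying in $L^*$ to the right end and change its sign. Repeating this, we put all the factors from $L\cup L^*$ into $L$, and then move them to the front. Likewise we can put them all into $L^*$ and move them to the front. The sums $\sum n_ie(\rho_i)$ over these factors in the two embeddings are opposite. By the Casselman criterion both are positive, a contradiction.
\end{proof}

\begin{prop}\label{criterion}
A generic $\pi$ is square-integrable if and only if $m_\pi$ is a staircase.
\end{prop}

\begin{proof}
Only sufficiency remains. Write $\pi$ as the Langlands quotient of \eqref{std}, with $\Sigma_i=[x_i,y_i]_{\xi_i}$, and write the generic representation $T$ as a summand of \eqref{temp}. All the segments lie on good lines, since $m_\pi$ vanishes elsewhere. Thus
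\[
m_\pi=m_T+\sum_i(\one_{\Sigma_i}+\one_{\Sigma_i^*}),\qquad m_T=m_\sigma+2\sum_j\one_{\Psi_j},
\]
and the jumps of $m_\sigma$ and $m_T$ are non-negative by Lemma \ref{necessary}.

Suppose $f>0$. Since $|x_i-1|\le y_i$, we have $\partial_{\Sigma_i}m_T\ge0$. Lemma \ref{quotient} and \eqref{key} then force $g(\Sigma_i)=\partial_{\Sigma_i}m_T=0$ for all $i$. So $x_i\ge1$, and the jump of $m_T$ at $\rho=\nu^{x_i-1}\xi_i$ is zero. Choose $i$ with $x_i$ minimal. Then $\rho$ lies in no $\Sigma_j$ or $\Sigma_j^*$, whereas $\nu\rho\in\Sigma_i$. So $m_\pi$ has a negative jump at $\rho$, a contradiction.

Hence $\pi=T$. Any $\Psi_j$ would produce a jump of at least $2$, so $\pi=\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}(1)]
\emph{The parametrization.} Let $\Delta=[-a,b]_\tau$ belong to an admissible family. Then $\one_\Delta+\one_{\Delta^*}$ is $\one_{[-b,b]_\tau}$ plus $\one_{[-a,a]_\tau}$, $0$, or $-\one_\tau$, according as $a\ge0$, $a=-\frac12$, or $a=-1$. So for the generic constituent $\sigma$ of \eqref{ds}, the function $m_\sigma$ is a staircase, with
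\begin{equation}\label{J}
J_\tau=\big(\{a_i,b_i\}_i\cap\mathbb R_{\ge0}\big)\sqcup
\begin{cases}\{0\}&\text{if $\alpha(\tau)=1$ and no $a_i$ is $-1$,}\\ \emptyset&\text{otherwise,}\end{cases}
\end{equation}
where $i$ runs over the indices with $\tau_i\cong\tau$. Hence $\sigma$ is square-integrable.

Conversely, let $\sigma$ be generic and square-integrable, and write $m_\sigma$ as in \eqref{stair}. If $\alpha(\tau)\in\{0,1\}$, then $|J_\tau|=m_\sigma(\tau)\equiv\alpha(\tau)\pmod2$ by \eqref{mdef}. For each self-dual $\tau$, adjoin $-\alpha(\tau)$ to $J_\tau$ if $|J_\tau|$ is odd, list the resulting set as $a_1<b_1<a_2<b_2<\cdots$, and discard the pair $(-1,0)$ if it occurs. This gives an admissible family satisfying \eqref{J}, and it is the only one up to order. The support of $\sigma$ then satisfies $\sum(\one_{\rho_j}+\one_{\rho_j^*})=\sum(\one_{\Delta_i}+\one_{\Delta_i^*})$. After sign changes, the $\rho_j$ are the members of the $\Delta_i$. So $\sigma$ is the generic constituent of \eqref{ds} for some $\sigma_0$.

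\emph{The embedding.} Let $\sigma$ be the generic constituent of \eqref{ds}. Choose an embedding $\sigma\hookrightarrow\rho_1\times\dots\times\rho_r\rtimes\sigma_0'$ with $(e(\rho_1),\dots,e(\rho_r))$ lexicographically maximal. If $e(\rho_j)<e(\rho_{j+1})$, then by (L4) the generic constituent of $\rho_j\times\rho_{j+1}$ embeds in $\rho_{j+1}\times\rho_j$. By Lemma \ref{replace} we could exchange the two factors, against maximality. In the same way we could change the sign of $\rho_r$ if $e(\rho_r)<0$. Thus $e(\rho_1)\ge\dots\ge e(\rho_r)\ge0$. (Such an embedding is obtained differently in \cite[Proposition 2.5]{HO13}.)

Put $\Delta_i^0=\Delta_i\cap\Delta_i^*$ and $\Delta_i^+=\Delta_i\setminus\Delta_i^0$, and let $\Gamma_i$ be the part of $\Delta_i^0$ with positive exponents. Empty segments are to be omitted. The product of the $\rho_j$ of positive exponent has generic constituent
\[
\prod_{i}\delta(\Gamma_i\cup\Delta_i^+)\times\delta(\Gamma_i).
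\]
Indeed, this has the right support, and it is irreducible since its segments on any one line start at the same point. Order the product by decreasing $i$, and embed $\delta(\Gamma_i\cup\Delta_i^+)$ in $\delta(\Delta_i^+)\times\delta(\Gamma_i)$. For $j>i$, the segment $\Gamma_j$ contains $\Delta_i^+$ or lies on another line. So all the $\delta(\Delta_i^+)$ can be moved to the front, and Lemma \ref{replace} gives
\[
\sigma\hookrightarrow\eta\rtimes\pi,\qquad\eta=\delta(\Delta_k^+)\times\dots\times\delta(\Delta_1^+),
\]
for some generic $\pi$.

Let $I=\prod_i\delta(\Delta_i^0)\rtimes\sigma_0$. Then $\eta\rtimes\pi$ and $\eta\rtimes I$ have the same support. Write the supports of $\pi$ and $I$ with non-negative exponents. A signed permutation relating the two resulting data for $\sigma$ changes signs only on factors of exponent $0$, and $\eta$ has none. Hence $\pi$ and $I$ have the same support. As $I$ is of the form \eqref{temp}, it is semisimple, so $\pi\hookrightarrow I$ and
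\[
\sigma\hookrightarrow\Big(\eta\times\prod_i\delta(\Delta_i^0)\Big)\rtimes\sigma_0 .
\]
The $\Delta_i$ on any one line are nested, so the generic constituent of the bracket is $\prod_i\delta(\Delta_i)$. A last application of Lemma \ref{replace} finishes the proof.
\end{proof}

\subsection{Tempered generic representations}
Proposition \ref{mainprop}(2) is Harish-Chandra's theorem from \S\ref{classical} combined with Rodier's theorem. We also record the following.

\begin{cor}\label{tempered}
If $T$ is irreducible and tempered with generic support, then $T_g$ is tempered.
\end{cor}

\begin{proof}
Write $T$ as a summand of \eqref{temp}. By Lemma \ref{necessary} and Proposition \ref{criterion}, $\sigma_g$ is square-integrable, and $T_g$ is a constituent of $\delta(\Psi_1)\times\dots\times\delta(\Psi_l)\rtimes\sigma_g$.
\end{proof}

\subsection{Generic representations}
The standard module conjecture for our groups follows from Corollary \ref{tempered} by the comparison of exponents used in \cite{Mui01} and \cite[Theorem 2.3]{HM07}.

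\begin{lem}\label{SMC}
A standard module with $T$ generic is irreducible if and only if its Langlands quotient $\pi$ is generic.
\end{lem}

\begin{proof}
Necessity is Rodier's theorem. Suppose $\pi$ is generic and there is another constituent $\pi'$, so that $\lambda(\pi')<\lambda(\pi)$. In the standard module of $\pi'$, replace the tempered factor $T'$ by $T'_g$. By Corollary \ref{tempered} the result is a standard module, still of exponent $\lambda(\pi')$. Its generic constituent has the support of $\pi$, so it is $\pi$. Hence $\lambda(\pi)\le\lambda(\pi')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Lemma \ref{SMC}, the Langlands classification and Rodier's theorem. By Lemmas \ref{quotient} and \ref{SMC}, for every generic tempered $T$,
\begin{equation}\label{irr}
\delta(\Sigma)\rtimes T\text{ is irreducible}\iff d(\Sigma,T)=0.
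\end{equation}
Given this, the same two lemmas yield (1).

For (2), we have $m_T=m_\sigma+\sum_j(\one_{\Psi_j}+\one_{\Psi_j^*})$. By \eqref{key} and Lemma \ref{GL},
\[
d(\Sigma,T)=d(\Sigma,\sigma)+\sum_j\big(d(\Sigma,\Psi_j)+d(\Sigma,\Psi_j^*)\big).
\]
All terms are non-negative. The first vanishes exactly under (G4), and the others all vanish exactly under (G3).

For (3) and (4), write $m_\sigma$ as in \eqref{stair} and put $K=\{x-1,x,\dots,y-1\}$. If $\Sigma$ is not on a good line, then $d(\Sigma,\sigma)=0$ by \eqref{key}. On a good line $\partial_\Sigma m_\sigma\ge0$, so $d(\Sigma,\sigma)\ge1$ if $x\le\frac12$, while $d(\Sigma,\sigma)=|J_\xi\cap K|$ if $x\ge1$. By \eqref{irr},
\begin{equation}\label{closed}
\delta(\Sigma)\rtimes\sigma\text{ is reducible}\iff
\begin{array}{l}\Sigma\text{ lies on a good line, and}\\ x\le\tfrac12\text{ or }J_\xi\cap K\ne\emptyset.\end{array}
\end{equation}

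Take first $\sigma=\sigma_0$. Then $J_\xi=\{0\}$ if $\alpha(\xi)=1$, and $J_\xi=\emptyset$ otherwise. So reducibility means that $\Sigma$ lies on a good line and $x\le\alpha(\xi)$. As $x+y>0$, this says that $\xi$ is self-dual and $\{x,\dots,y\}$ contains at least one of $\pm\alpha(\xi)$. This proves (4).

We turn to (3). If $\Sigma$ is not on a good line, then $\delta(\Sigma)\rtimes\sigma$ is irreducible, and (G5) and (G6)(a) hold. If it is on a good line and $x\le\frac12$, then $\delta(\Sigma)\rtimes\sigma$ is reducible and (G6) fails. So let $\Sigma$ lie on a good line with $x\ge1$. Only the $\Delta_i$ with $\tau_i\cong\xi$ matter. The segment $\Sigma$ precedes neither $\Delta_i$ nor $\Delta_i^*$, so
\[
\Sigma\text{ is linked to }\Delta_i^*\iff a_i\in K,\qquad
\Sigma\text{ is linked to }\Delta_i\iff b_i\in K\text{ and }-a_i<x.
\]

Suppose $x>\alpha(\xi)$. Then (G6)(a) holds and $-a_i<x$ for all $i$, so (G5) says that no $a_i$ or $b_i$ lies in $K$. Since $0\notin K$ when $\alpha(\xi)=1$, by \eqref{J} this means $J_\xi\cap K=\emptyset$, as required by \eqref{closed}.

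The remaining case is $x=\alpha(\xi)=1$. Here (G6)(a) fails and $K=\{0,\dots,y-1\}$. By \eqref{J}, the least element of $J_\xi$ is $b_i$ if some $\Delta_i$ equals $[1,b_i]_\xi$, and is $0$ otherwise. So $J_\xi\cap K=\emptyset$ is equivalent to (G6)(b), and it implies (G5). This proves (3) and the theorem.
\end{proof}

\end{document}
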